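\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathcal{F}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\pd}{\partial}
\newcommand{\Hr}{\widehat{H}^r}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Quadratic wave equations in 3D: a short proof]{A short proof of local
well-posedness for quadratic wave equations in three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35L71}
\keywords{Nonlinear wave equation -- local well-posedness -- Fourier--Lebesgue
spaces -- bilinear estimates}

\begin{abstract}
Gr\"unrock showed that the equation $\Box u=(\pd u)^2$ in three space dimensions
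is locally well-posed for data in the Fourier--Lebesgue spaces
$\Hr_s\times\Hr_{s-1}$, if $1<r\le 2$ and $s>1+\frac2r$, and that the same holds
for $\Box u=\pd (u^2)$, if $s>\frac2r$. We give an elementary and self-contained
proof of both results in the full parameter range. The underlying product
estimate is obtained from one application of H\"older's inequality and a change
of variables. No frequency decomposition, Strichartz estimate, interpolation or
transfer principle is used.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns the Cauchy problem
\begin{equation}\label{CP}
(\pd_t^2-\Delta)u=B_k(u),\qquad u(0)=u_0,\quad u_t(0)=u_1
\end{equation}
in $\R^3$, with one of the nonlinearities
\[
B_1(u)=\pd(u^2),\qquad B_2(u)=(\pd u)^2,\qquad
\pd\in\{\pd_t,\pd_{x_1},\pd_{x_2},\pd_{x_3}\}.
\]
For data in $H^s\times H^{s-1}$, local well-posedness holds when $s>k$ by the
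work of Ponce and Sideris \cite{PS}, and Lindblad \cite{L93,L96} showed that
this cannot be improved in general. Lower values of $s$ are accessible for null
forms \cite{KM93,KM95}. Without such a structure, Gr\"unrock \cite{G} came
arbitrarily close to the scaling threshold by measuring the data in the norms
\[
\|f\|_{\Hr_s}=\|\lb\xi\rb^s\widehat f\|_{L^{r'}_\xi},\qquad
\lb\xi\rb=(1+|\xi|^2)^{\frac12},\qquad \tfrac1r+\tfrac1{r'}=1 .
\]
He proved that \eqref{CP} is locally well-posed in $\Hr_s\times\Hr_{s-1}$ for
\[
1<r\le2,\qquad s>k-1+\tfrac2r .
\]
This bound exceeds the critical exponent by $\frac1{r'}$, which tends to zero as
$r\to1$. The approach was later carried over to two dimensions \cite{GN,GT} and
to gauge theories \cite{P1,P2}.

The proof in \cite{G} rests on a product estimate for free waves, combined with
the transfer principle and a separate argument for low frequencies. That
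estimate is established in several frequency regions, using three lemmas of
Foschi and Klainerman \cite{FK}, a dyadic decomposition, and bilinear
interpolation with a Strichartz inequality. Our purpose is to show that none of
these steps is needed. We apply H\"older's inequality once, directly in the
solution spaces, and we keep the inhomogeneous weights $\lb\eta\rb$ and
$\lb\xi-\eta\rb$ of both factors inside the resulting integral. In the variables
$|\eta|\pm|\xi-\eta|$ this integral can be estimated in a few lines, for all
frequencies at once. This is done in Section 3. Section 2 contains the precise
statements and the contraction argument, which we write out in order to be
self-contained. Our form of the product estimate also repairs the treatment of
time derivatives in \cite{G}; see the remark after Theorem \ref{key}.

The individual tools are well known. Reducing a bilinear estimate to the supremum
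of an integral is the Cauchy--Schwarz method of \cite{KM93,KPV}. Its
$L^{r'}$-version is applied to free waves in \cite{G} and to dyadic pieces in
\cite{GT}. The variables $|\eta|\pm|\xi-\eta|$ are the ones behind the
integration formulas in \cite[Section 4]{FK}. The first order system and the
spaces $X$ and $Z$ are those of \cite{G}. The fixed point scheme follows
\cite{GTV,G04}, and Lemma \ref{linear} is a variant of the linear estimates
there, proved by truncating the Duhamel kernel in the spirit of
\cite[Section 2.6]{T}.

\section{Function spaces, precise statements, and reduction to the key estimate}

Let $J=(1-\Delta)^{\frac12}$ and $L_\pm=i\pd_t\mp J$. In terms of
$u_\pm=u\pm iJ^{-1}\pd_tu$ and $f_\pm=u_0\pm iJ^{-1}u_1$, problem \eqref{CP}
becomes
\begin{equation}\label{system}
L_\pm u_\pm=\mp J^{-1}\big(B_k(u)+u\big),\qquad u_\pm(0)=f_\pm,
\qquad\text{where } u=\tfrac12(u_++u_-).
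\end{equation}
Equations are understood in the sense of distributions. We fix $r\in(1,2]$, write
$\F$ for the space-time Fourier transform, and put $\Lambda=\lb\xi\rb+|\tau|$.
The solution spaces are given by the norms
\[
\|u\|_{X^\pm_{s,b}}=\|\lb\xi\rb^s\lb\tau\pm|\xi|\rb^b\F u\|_{L^{r'}_{\xi\tau}},
\qquad
\|u\|_{Z^\pm_{s,b}}=\|u\|_{X^\pm_{s,b}}+\|\pd_tu\|_{X^\pm_{s-1,b}},
\]
with the sign omitted if $b=0$. The spaces $X^\pm_{s,b}(\delta)$ and
$Z^\pm_{s,b}(\delta)$ consist of the restrictions to $|t|\le\delta$ and carry the
quotient norms. Products will be measured in
\[
\|u\|_{Y_{s,b}}=\|\lb\xi\rb^{s-b}\Lambda^b\F u\|_{L^{r'}_{\xi\tau}}.
\]
The symbol of $-L_\pm$ is $\lambda=\tau\pm\lb\xi\rb$, and we have
\begin{equation}\label{weights}
\lb\lambda\rb\sim\lb\tau\pm|\xi|\rb,\qquad
\lb\xi\rb+\lb\lambda\rb\ls\Lambda\ls\lb\xi\rb\lb\lambda\rb .
\end{equation}
Hence, for $0\le b\le1$,
\begin{equation}\label{embed}
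X^\pm_{s,b}\subset Y_{s,b}\subset X_{s,0}\cap X^+_{s-1,b}\cap X^-_{s-1,b}.
\end{equation}
For $b>\frac1r$, H\"older's inequality in $\tau$ and dominated convergence show
that $X^\pm_{s,b}$ embeds into the bounded continuous functions $\R\to\Hr_s$. If
also $s>\frac2r$, H\"older's inequality gives $\Hr_s\subset L^2_x$ and
$X^\pm_{s,b}\subset L^2_{xt}$. So all products below are ordinary pointwise
products.

The following two statements are Theorems 1 and 2 of \cite{G}.

\begin{theorem}\label{B1}
Let $k=1$, $1<r\le2$, $s>\frac2r$ and $\frac1r<b<1$. For every $R>0$ there is
$\delta>0$ such that, whenever $\|f_+\|_{\Hr_s}+\|f_-\|_{\Hr_s}\le R$, problem
\eqref{system} has exactly one solution $(u_+,u_-)$ in
$X^+_{s,b}(\delta)\times X^-_{s,b}(\delta)$. Its components lie in
$C([-\delta,\delta],\Hr_s)$, and the map $(f_+,f_-)\mapsto(u_+,u_-)$ is
Lipschitz continuous from this ball of data into the solution space.
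\end{theorem}

\begin{theorem}\label{B2}
Let $k=2$, $1<r\le2$, $s>1+\frac2r$ and $\frac1r<b<1$. Then the conclusions of
Theorem \ref{B1} hold with the solution space
$Z^+_{s,b}(\delta)\times Z^-_{s,b}(\delta)$.
\end{theorem}

Both follow from one product estimate, which is proved in Section 3. In it the
signs $\pm$ and $[\pm]$ may be chosen independently.

\begin{theorem}\label{key}
Let $1<r\le2$, $\sigma>\frac2r$ and $\frac1r<b\le\sigma$. Then
\[
\|uv\|_{Y_{\sigma,b}}\ls\|u\|_{X^\pm_{\sigma,b}}\|v\|_{X^{[\pm]}_{\sigma,b}} .
\]
\end{theorem}

\begin{remark}
Theorem 3 of \cite{G} asserts that, for all $b>\frac1r$, the same right hand side
controls both $\|uv\|_{X_{\sigma,0}}$ and $\|\pd_t(uv)\|_{X_{\sigma-1,0}}$.
Theorem \ref{key} gives the first bound for all $b>\frac1r$, and its case $b=1$
gives the second for all $b\ge1$. For $b<1$ the second bound is false. Indeed, if
$\F v$ is the indicator function of the unit ball and $u=e^{int}v$, then the left
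hand side grows like $n$ and the right hand side like $n^b$. The weight
$\Lambda^b$ is a sufficient substitute. The need for a modulation weight on the
product in this context was noted in \cite[Section 2]{GT}.
\end{remark}

We now deduce Theorems \ref{B1} and \ref{B2}, starting with the linear equation.
Fix $\psi\in C_0^\infty((-2,2))$ with $\psi=1$ on $[-1,1]$, and let
$\psi_\delta(t)=\psi(t/\delta)$.

\begin{lemma}\label{linear}
Let $\frac1r<b<1$ and $0<\delta\le1$. There are bounded linear operators
$S^\pm_\delta:\Hr_s\times Y_{s,b}\to Z^\pm_{s,b}$ such that
$v=S^\pm_\delta(f,F)$ satisfies $L_\pm v=F$ for $|t|<\delta$, $v(0)=f$, and
\begin{equation}\label{small}
\|v\|_{X^\pm_{s,b}}\le c\|f\|_{\Hr_s}+c\,\delta^{1-b}\|F\|_{Y_{s,b}}
\end{equation}
with $c$ independent of $\delta$.
\end{lemma}

\begin{proof}
Put $m(\lambda)=(e^{-3i\delta\lambda}-1)/\lambda$, and define
\[
\F G=m(\lambda)\,\F(\psi_\delta F),\qquad
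v=G+\psi(t)e^{\mp itJ}\big(f-G(0)\big).
\]
Then $L_\pm G=\psi_\delta F-e^{\mp3i\delta J}(\psi_\delta F)(\cdot-3\delta)$,
which equals $F$ for $|t|<\delta$. Thus $v$ solves the Cauchy problem. Since
$|m|\ls\min(\delta,\lb\lambda\rb^{-1})\le\delta^{1-b}\lb\lambda\rb^{-b}$ and
$\|\widehat{\psi_\delta}\|_{L^1}=\|\widehat\psi\|_{L^1}$, Young's inequality
gives
\[
\|G(0)\|_{\Hr_s}\ls\|G\|_{X^\pm_{s,b}}\ls\delta^{1-b}\|F\|_{X_{s,0}}.
\]
The function $\psi e^{\mp itJ}h$ has Fourier transform
$\widehat\psi(\lambda)\widehat h(\xi)$, so its $Z^\pm_{s,b}$-norm is
$\ls\|h\|_{\Hr_s}$. This proves \eqref{small}. Finally, the weight of
$Z^\pm_{s,b}$ is comparable to $\lb\xi\rb^{s-1}\Lambda\lb\lambda\rb^b$, and by
\eqref{weights}
\[
\lb\xi\rb^{s-1}\Lambda\lb\lambda\rb^b|m|
\ls\lb\xi\rb^{s-1}\Lambda\lb\lambda\rb^{b-1}\ls\lb\xi\rb^{s-b}\Lambda^b .
\]
Hence $\|G\|_{Z^\pm_{s,b}}\ls\|\psi_\delta F\|_{Y_{s,b}}\le
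c_\delta\|F\|_{Y_{s,b}}$. The last step is Young's inequality together with
$\Lambda(\xi,\tau)\le\Lambda(\xi,\tau')(1+|\tau-\tau'|)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{B1} and \ref{B2}]
Let $\XX=X^+_{s,b}\times X^-_{s,b}$, with norm $\|\cdot\|$. We first remove the
time derivatives from the nonlinearity, by writing \eqref{system} as
\begin{equation}\label{model}
L_\pm w_\pm=N_\pm(w):=Q_\pm(w,w)\mp J^{-1}u,\qquad w_\pm(0)=g_\pm,
\end{equation}
where $u=\frac12(w_++w_-)$. Each $Q_\pm$ will be a bounded symmetric bilinear map
$\XX\times\XX\to Y_{s,b}$ that acts pointwise in time.

(a) If $B_k(u)=\pd_{x_j}(u^2)$, then \eqref{system} already has this form, by
Theorem \ref{key} with $\sigma=s$.

(b) If $B_k(u)=(\pd u)^2$, we take $w_\pm=u_\pm$ and replace $\pd_tu$, if it
occurs, by $\frac1{2i}J(u_+-u_-)$. The solutions remain the same, because before
and after the replacement the sum of the two equations reads
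$2i\pd_tu=J(u_+-u_-)$. Now $Q_\pm(w,w)=\mp J^{-1}(\pd u)^2$ with
$\pd u\in X^+_{s-1,b}+X^-_{s-1,b}$, and Theorem \ref{key} applies with
$\sigma=s-1$.

(c) If $B_k(u)=\pd_t(u^2)$, we substitute
\[
w_\pm=u_\pm\mp iJ^{-1}(u^2),\qquad g_\pm=f_\pm\mp iJ^{-1}(u_0^2),\qquad
u_0=\tfrac12(f_++f_-).
\]
This leaves $u$ unchanged and gives \eqref{model} with $Q_\pm(w,w)=iu^2$, to which
Theorem \ref{key} applies with $\sigma=s$. By that theorem and \eqref{embed}, the
map $(v_1,v_2)\mapsto J^{-1}(v_1v_2)$ is bounded from
$(X^+_{s,b}+X^-_{s,b})^2$ to $X^+_{s,b}\cap X^-_{s,b}$. So the substitution and
its inverse are Lipschitz on bounded subsets of $\XX$, and of $\XX(\delta)$.
Taking $v_j=\psi e^{-itJ}h_j$ and evaluating at $t=0$, we also get
$\|J^{-1}(h_1h_2)\|_{\Hr_s}\ls\|h_1\|_{\Hr_s}\|h_2\|_{\Hr_s}$. Hence
$f\mapsto g$ is Lipschitz on bounded sets, too.

It thus suffices to treat \eqref{model}. We have $N(w)-N(w')=T_{w+w'}(w-w')$,
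where $(T_ad)_\pm=Q_\pm(a,d)\mp\frac12J^{-1}(d_++d_-)$. By the above and
\eqref{embed},
\begin{equation}\label{T}
\|T_ad\|_{Y_{s,b}\times Y_{s,b}}\ls(1+\|a\|)\|d\| .
\end{equation}

\emph{Existence.} Let $S_\delta=(S_\delta^+,S_\delta^-)$ and
$\Phi(w)=S_\delta(g,N(w))$, where $g$ has norm at most $R'$ in
$\Hr_s\times\Hr_s$. By \eqref{small} and \eqref{T},
\[
\|\Phi(0)\|\le cR',\qquad
\|\Phi(w)-\Phi(w')\|\le c\,\delta^{1-b}(1+\|w\|+\|w'\|)\|w-w'\| .
\]
If $c\,\delta^{1-b}(1+4cR')\le\frac12$, then $\Phi$ maps the closed ball of
radius $2cR'$ in $\XX$ into itself, with Lipschitz constant $\frac12$. Its fixed
point $w$ solves \eqref{model} for $|t|<\delta$, is continuous in time, and is a
Lipschitz function of $g$ with values in $\XX$. As $w=S_\delta(g,N(w))$, Lemma
\ref{linear} and \eqref{T} show that it is also a Lipschitz function of $g$ with
values in $Z^+_{s,b}\times Z^-_{s,b}$.

\emph{Uniqueness.} Let $w,w'\in\XX$ both solve \eqref{model} for $|t|<\delta$.
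The set of $t_0\in(-\delta,\delta)$ with $w(t_0)=w'(t_0)$ is relatively closed and
contains $0$, so we need only show that it is open. Translate such a point to
$t_0=0$, let $\e$ be small, and let $d\in\XX$ agree with $w-w'$ for $|t|\le\e$. On
this interval $w-w'$ and $S_\e(0,T_{w+w'}d)$ solve the same linear Cauchy problem,
so they coincide there. Using \eqref{small} and \eqref{T} and taking the infimum
over $d$, we obtain
\[
\|w-w'\|_{\XX(\e)}\le c\,\e^{1-b}(1+\|w+w'\|)\,\|w-w'\|_{\XX(\e)} .
\]
For small $\e$ this forces $w=w'$ on $[-\e,\e]$. Uniqueness therefore holds in
$\XX(\delta)$, and hence in its subspace
$Z^+_{s,b}(\delta)\times Z^-_{s,b}(\delta)$.
\end{proof}

\section{Proof of the key estimate}

Put $\alpha=\sigma r$ and $\beta=br$, so that $\alpha>2$ and $1<\beta\le\alpha$.
We use the standard inequality
\begin{equation}\label{calc}
\int_\R\frac{d\mu}{(M+|\mu|)^\beta\lb\tau-\mu\rb^\beta}
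\ls\frac1{(M+|\tau|)^\beta},\qquad M\ge1,
\end{equation}
which follows at once from
$(M+|\tau|)^\beta\ls(M+|\mu|)^\beta+\lb\tau-\mu\rb^\beta$ and $\beta>1$.

Let $U=\lb\xi\rb^\sigma\lb\tau\pm|\xi|\rb^b|\F u|$ and
$V=\lb\xi\rb^\sigma\lb\tau[\pm]|\xi|\rb^b|\F v|$. H\"older's inequality in the
convolution $\F u*\F v$ gives $|\F(uv)|\ls I^{1/r}\,(U^{r'}*V^{r'})^{1/r'}$, where
\begin{align*}
I(\xi,\tau)&=\iint\frac{d\tau_1\,d\eta}{\lb\eta\rb^\alpha\lb\xi-\eta\rb^\alpha
\lb\tau_1\pm|\eta|\rb^\beta\lb\tau-\tau_1[\pm]|\xi-\eta|\rb^\beta}\\
&\ls\int\frac{d\eta}{\lb\eta\rb^\alpha\lb\xi-\eta\rb^\alpha
\lb\tau\pm|\eta|[\pm]|\xi-\eta|\rb^\beta}
\end{align*}
by \eqref{calc} with $M=1$. We claim that, for $\xi\ne0$,
\begin{equation}\label{claim}
I(\xi,\tau)\ls\int_\R\frac{d\mu}{(\lb\xi\rb+|\mu|)^\alpha\lb\tau-\mu\rb^\beta}.
\end{equation}
Since $\beta\le\alpha$, this and \eqref{calc} with $M=\lb\xi\rb$ imply
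$I\ls\lb\xi\rb^{\beta-\alpha}\Lambda^{-\beta}$. Theorem \ref{key} follows, because
then
\[
\|uv\|_{Y_{\sigma,b}}^{r'}\ls\iint U^{r'}*V^{r'}\,d\xi\,d\tau
=\|U\|_{L^{r'}}^{r'}\|V\|_{L^{r'}}^{r'} .
\]

To prove \eqref{claim}, let $\rho_1=|\eta|$ and $\rho_2=|\xi-\eta|$, and let
$\theta$ be the angle between $\xi$ and $\eta$. From
$\rho_2^2=|\xi|^2+\rho_1^2-2|\xi|\rho_1\cos\theta$ we see that, on functions of
$\rho_1$ and $\rho_2$,
\[
d\eta=2\pi\rho_1^2\sin\theta\,d\theta\,d\rho_1
=\frac{2\pi}{|\xi|}\,\rho_1\rho_2\,d\rho_1\,d\rho_2 .
\]
The variables $p=\rho_1+\rho_2$ and $q=\rho_1-\rho_2$ range over
$|q|\le|\xi|\le p$. One of $\rho_1,\rho_2$ is at least $\frac p2$, and the other
equals $\frac12(p-|q|)$. Therefore
\begin{equation}\label{pq}
I(\xi,\tau)\ls\frac1{|\xi|}\int_{|\xi|}^\infty\int_{-|\xi|}^{|\xi|}
\frac{dq\,dp}{\lb p\rb^{\alpha-1}\lb p-|q|\rb^{\alpha-1}\lb\tau-\phi\rb^\beta},
\end{equation}
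where $\phi$ is one of $\pm p$, $\pm q$. The right hand side of \eqref{claim} is
even in $\tau$, so we may assume $\phi=p$ or $\phi=q$. In each case we integrate
out the other variable, using $\alpha-1>1$.

\subsection{The elliptic case}
Let $\phi=p$. The function $q\mapsto\lb p-q\rb^{1-\alpha}$ increases on $[0,p]$,
so its mean over $[0,|\xi|]$ is at most its mean over $[0,p]$:
\[
\frac1{|\xi|}\int_0^{|\xi|}\frac{dq}{\lb p-q\rb^{\alpha-1}}
\le\frac1p\int_0^p\frac{dq}{\lb p-q\rb^{\alpha-1}}\ls\frac1{\lb p\rb}.
\]
Thus \eqref{pq} gives
$I\ls\int_{|\xi|}^\infty\lb p\rb^{-\alpha}\lb\tau-p\rb^{-\beta}\,dp$. This implies
\eqref{claim}, since $\lb p\rb\gs\lb\xi\rb+p$ for $p\ge|\xi|$.

\subsection{The hyperbolic case}
Let $\phi=q$. Using $\lb p\rb\ge\lb\xi\rb$ and integrating in $p$, we obtain from
\eqref{pq}
\[
I\ls\frac{\lb\xi\rb^{1-\alpha}}{|\xi|}\int_{-|\xi|}^{|\xi|}
\frac{dq}{\lb\tau-q\rb^\beta}
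\ls\lb\xi\rb^{-\alpha}\int_{-\lb\xi\rb}^{\lb\xi\rb}
\frac{d\mu}{\lb\tau-\mu\rb^\beta}.
\]
In the last step we substituted $\mu=q\lb\xi\rb/|\xi|$, for which
$|\mu-q|\le\lb\xi\rb-|\xi|\le1$. This again implies \eqref{claim}, and the proof
of Theorem \ref{key} is complete. \qed

\begin{thebibliography}{99}

\bibitem{FK} D.~Foschi, S.~Klainerman, \emph{Bilinear space-time estimates for
homogeneous wave equations}, Ann. Sci. \'Ecole Norm. Sup. (4) 33 (2000), 211--274.

\bibitem{GTV} J.~Ginibre, Y.~Tsutsumi, G.~Velo, \emph{On the Cauchy problem for
the Zakharov system}, J. Funct. Anal. 151 (1997), 384--436.

\bibitem{GN} V.~Grigoryan, A.~R.~Nahmod, \emph{Almost critical well-posedness for
nonlinear wave equation with $Q_{\mu\nu}$ null forms in 2D}, arXiv:1307.6194.

\bibitem{GT} V.~Grigoryan, A.~Tanguay, \emph{Improved well-posedness for the
quadratic derivative nonlinear wave equation in 2D}, arXiv:1308.1719.

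\bibitem{G04} A.~Gr\"unrock, \emph{An improved local well-posedness result for the
modified KdV equation}, Int. Math. Res. Not. 2004, no.~61, 3287--3308.

\bibitem{G} A.~Gr\"unrock, \emph{On the wave equation with quadratic
nonlinearities in three space dimensions}, arXiv:0912.4400. Statements and
numbering refer to the preprint of December 2009.

\bibitem{KPV} C.~E.~Kenig, G.~Ponce, L.~Vega, \emph{A bilinear estimate with
applications to the KdV equation}, J. Amer. Math. Soc. 9 (1996), 573--603.

\bibitem{KM93} S.~Klainerman, M.~Machedon, \emph{Space-time estimates for null
forms and the local existence theorem}, Comm. Pure Appl. Math. 46 (1993),
1221--1268.

\bibitem{KM95} S.~Klainerman, M.~Machedon, \emph{Smoothing estimates for null
forms and applications}, Duke Math. J. 81 (1995), 99--133.

\bibitem{L93} H.~Lindblad, \emph{A sharp counterexample to the local existence of
low-regularity solutions to nonlinear wave equations}, Duke Math. J. 72 (1993),
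503--539.

\bibitem{L96} H.~Lindblad, \emph{Counterexamples to local existence for
semi-linear wave equations}, Amer. J. Math. 118 (1996), 1--16.

\bibitem{P1} H.~Pecher, \emph{Almost optimal local well-posedness for the
Maxwell-Klein-Gordon system with data in Fourier-Lebesgue spaces},
arXiv:1908.05651.

\bibitem{P2} H.~Pecher, \emph{Low regularity well-posedness for the Yang-Mills
system in Fourier-Lebesgue spaces}, arXiv:1911.05537.

\bibitem{PS} G.~Ponce, T.~C.~Sideris, \emph{Local regularity of nonlinear wave
equations in three space dimensions}, Comm. Partial Differential Equations 18
(1993), 169--177.

\bibitem{T} T.~Tao, \emph{Nonlinear dispersive equations: local and global
analysis}, CBMS Regional Conference Series in Mathematics 106, Amer. Math. Soc.,
2006.

\end{thebibliography}

\end{document}
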